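\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Weighted cogrowth formula for hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the weighted cogrowth formula of Jaerisch and Matsuzaki from free groups to all hyperbolic groups, and to proper actions on discrete hyperbolic spaces of bounded growth. For a hyperbolic group $\Gamma$ of growth rate $\delta$ and each $s\ge\delta/2$, we construct a weighted Laplacian, in general of infinite range, whose bottom of the spectrum on $G\backslash\Gamma$ has the sign of $s-\max\{\delta_G,\delta/2\}$ for every subgroup $G$. For a strongly hyperbolic metric $d$ one can take $(I+\eps e^{-sd})^{-1}$. It follows that every such metric is, up to scaling and an additive constant, the Green metric of a symmetric random walk.
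\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $(X,d)$ be an infinite metric space, with closed balls $B(x,R)$ and Gromov product $(x|y)_z=\frac12\{d(x,z)+d(y,z)-d(x,y)\}$. We assume that the following hold for some constants $D\ge1$ and $h>0$.
\begin{itemize}
\item[(X1)] $(x|z)_w\ge\min\{(x|y)_w,(y|z)_w\}-D$ for all $x,y,z,w$.
\item[(X2)] Any $x,y$ are joined by a \emph{rough geodesic}, that is, a map $\gamma:[0,d(x,y)]\to X$ with $|d(\gamma(t),\gamma(t'))-|t-t'||\le D$.
\item[(X3)] $\#B(x,R)\le De^{hR}$ for all $x$ and $R\ge0$.
\end{itemize}
We call $X$ \emph{regular} if also $\#B(x,R)\ge D^{-1}e^{hR}$. An exponent $s$ is \emph{admissible} if $s>h/2$, or if $s=h/2$ and $X$ is regular.

Every infinite hyperbolic graph of bounded degree satisfies (X1)--(X3). The main example is a non-elementary hyperbolic group $X=\Gamma$ with a metric in $\mathcal D_\Gamma$, the class of left-invariant hyperbolic metrics quasi-isometric to a word metric. One can also take an orbit of a proper cocompact action of $\Gamma$ on a proper geodesic hyperbolic space. In these two cases $X$ is regular, with $h$ equal to the growth rate $\delta$ of $\Gamma$ (see \cite[Th\'eor\`eme 7.2]{Coo93} and \cite[Section 2]{BHM11}).

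Throughout, $G$ is a group acting on $X$ by isometries with finite stabilizers $G_x$. Its Poincar\'e exponent is
\[
\delta_G=\limsup_{R\to\infty}\frac1R\log\#\{g\in G\mid d(o,go)\le R\},
\]
and we put $\delta_G^*=\max\{\delta_G,h/2\}$. Let $L^2(G\backslash X)$ be the space of $G$-invariant functions with $\sum_{x\in G\backslash X}|f(x)|^2/\#G_x<\infty$. A non-negative $G$-invariant kernel $A$ acts by $(Af)(x)=\sum_yA(x,y)f(y)$. We denote its norm on $L^2(G\backslash X)$ by $\rho^G(A)\in[0,\infty]$. For symmetric $A$, the bottom of the spectrum of the Laplacian $I-A$ is
\[
\lambda_0^G(A)=1-\rho^G(A).
\]
A probability measure $p$ on a group is identified with the kernel $p(x^{-1}y)$.

Our starting point is the following extension of Grigorchuk's cogrowth formula \cite{Gri80}.

\begin{theorem}[Jaerisch--Matsuzaki \cite{JM}]\label{JM}
Let $X$ be the free group $F_n=\langle a_1,\dots,a_n\rangle$, where $a_i$ has length $\ell_i>0$. Let $p_s$ be the probability measure on the generators with $p_s(a_i^{\pm1})$ proportional to $1/\sinh(s\ell_i)$. For every subgroup $G$ and for $s=\delta_G^*$,
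\[
\lambda_0^G(p_s)=\lambda(s):=\frac{2\sum_i(e^{s\ell_i}+1)^{-1}-1}{\sum_i1/\sinh(s\ell_i)}.
\]
\end{theorem}

Exact formulas of this kind are also known in constant negative curvature \cite{Sul87}, and for regular and biregular trees \cite{Pud24,LT25}. In pinched curvature there are inequalities \cite{RT15}. For hyperbolic groups, the closest result is the asymptotic formula of Coulon, Dal'Bo and Sambusetti \cite{CDS18}: the spectral radius on $G\backslash\Gamma$ of the uniform measure on a sphere of radius $R$ has exponential rate $\delta_G^*-\delta$ as $R\to\infty$. They do not expect an exact formula in that generality. We show that there is one if, as in Theorem \ref{JM}, the weights may depend on $s$, and if they may have infinite range.

A \emph{weight} is a symmetric kernel $A:X\times X\to[0,\infty)$ invariant under all isometries of $X$. We do not normalize its row sums. After division of $p_s$ by $1-\lambda(s)$, Theorem \ref{JM} says that the bottom of the spectrum vanishes when $\delta_G^*=s$. Accordingly, we call a weight $A$ \emph{exact at $s$} if, for every $G$,
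\[
\lambda_0^G(A)\ \begin{cases}>0&(\delta_G^*<s)\\=0&(\delta_G^*=s)\\<0&(\delta_G^*>s).\end{cases}
\]

Our method is to prescribe the Green function $\sum_jA^j$ rather than $A$ itself. The model is the kernel
\[
K_s(x,y)=e^{-sd(x,y)},
\]
which was studied as an operator in \cite{CDST}. Following Nica and \v Spakula \cite{NS16}, we call $X$ \emph{strongly hyperbolic} if, for some $\alpha>0$,
\begin{equation}\label{strong}
e^{-\alpha(x|z)_w}\le e^{-\alpha(x|y)_w}+e^{-\alpha(y|z)_w}\qquad(x,y,z,w\in X).
\end{equation}
This holds for subsets of ${\rm CAT}(-1)$ spaces \cite[Theorem 5.1]{NS16}, in particular for trees. The next two theorems are proved in Section 3.

\begin{theorem}\label{green}
Let $X$ be strongly hyperbolic and let $\Omega$ be a compact set of admissible exponents. There are $\eps_0,c,C>0$ such that, for $s\in\Omega$ and $0<\eps\le\eps_0$, there is a weight $A_{s,\eps}$ with
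\[
\sum_{j\ge0}A_{s,\eps}^j=I+\eps K_s,\qquad 0<A_{s,\eps}\le Ce^{-(s+c\eps)d}.
\]
This weight is exact at $s$.
\end{theorem}

On a group and for $s$ near $\delta$, these weights define random walks. The formula can then be expressed through the Poincar\'e series $P(s)=\sum_{g\in\Gamma}e^{-sd({\rm id},g)}$.

\begin{theorem}\label{series}
Let $d\in\mathcal D_\Gamma$ be strongly hyperbolic and let $\eps>0$ be small. There is $s_0<\delta$ such that $1/P$ continues holomorphically to a neighborhood of $[s_0,\delta]$ and, for $s\in[s_0,\delta]$, the weight $A_{s,\eps}$ is a multiple of a symmetric probability measure $p_s$ with a finite exponential moment. Every subgroup $G$ with $\delta_G\ge s_0$ satisfies
\[
\lambda_0^G(p_{\delta_G})=-\frac1{\eps P(\delta_G)}.
\]
\end{theorem}

The continuation of $P$ is also known from thermodynamic formalism \cite{Can}. For convex cocompact actions of free and surface groups, every value in $[0,\delta]$ occurs as some $\delta_G$ \cite{CLWY26}.

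Word metrics need not be strongly hyperbolic. In Section 4 we remove this hypothesis by a different construction and obtain the main result.

\begin{theorem}\label{main}
Let $X$ satisfy {\rm(X1)--(X3)}. For every admissible $s$ there is a weight $A_s$ that is exact at $s$. In particular, for every non-elementary hyperbolic group $\Gamma$, every $d\in\mathcal D_\Gamma$ and every subgroup $G$,
\[
\lambda_0^G(A_s)=0\quad\Longleftrightarrow\quad s=\max\{\delta_G,\delta/2\}\qquad(s\ge\delta/2).
\]
If $X$ is the vertex set of a tree of bounded degree with edge lengths in a compact subset of $(0,\infty)$, then $A_s$ can be chosen to be supported on the edges.
\end{theorem}

For $X=F_n$ the last statement gives Theorem \ref{JM} together with its converse. For a general hyperbolic group and $s<\delta$, the weight built in Section 4 has infinite row sums, and we prove that the weight of Theorem \ref{green} has finite row sums only for $s$ near $\delta$. We do not know whether exact weights with finite row sums exist on the whole interval $[\delta/2,\delta]$.

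Finally, the case $s=\delta$ of Theorem \ref{green} has two consequences that do not involve a family of weights.

\begin{corollary}\label{cor}
Let $d\in\mathcal D_\Gamma$ be strongly hyperbolic.
\begin{enumerate}
\item For small $\eps>0$, there is a symmetric probability measure on $\Gamma$ with a finite exponential moment whose Green metric equals $\delta\,d(x,y)+\log(1+1/\eps)$ for all $x\ne y$.
\item For every symmetric probability measure $\nu$ with finite generating support, there is $C$ such that all subgroups $G$ satisfy
\[
C^{-1}\lambda_0^G(\nu)\le\delta-\delta_G\le C\lambda_0^G(\nu).
\]
\end{enumerate}
\end{corollary}

Part (1) is a counterpart to the theorem that Green metrics of finitely supported symmetric walks are strongly hyperbolic \cite{NS16}. Connell and Muchnik \cite{CM07} realized Patterson--Sullivan measures as stationary measures, without requiring symmetry. Ballmann and Ledrappier \cite{BL96} realized the Green function of Brownian motion by a symmetric walk. Cantrell, Mart\'inez-Granado and Reyes \cite{CMR26} proved that Green metrics are dense in $\mathcal D_\Gamma$ modulo rough similarity. Part (2) is a linear form, for these metrics, of the amenability criterion of \cite{CDS18,CDST}.

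\section{A criterion for exactness}

Fix an admissible $s$ and write $K=K_s$. Products of kernels are matrix products unless stated otherwise, and inequalities are entrywise. For an interval $J$, let $K^J=K\cdot{\bf 1}_{\{d\in J\}}$. We put
\[
\kappa_R=\begin{cases}R&(s>h/2)\\R^2&(s=h/2),\end{cases}\qquad E_n=\kappa_n^{-1}K^{[n,2n]}.
\]
Positive constants $c,C$ may change from line to line and never depend on $G$. In Lemmas \ref{proj}--\ref{lower} they are uniform for $s$ in compact subsets of $(h/2,\infty)$.

The norm $\rho^G$ is monotone, subadditive, submultiplicative and continuous under increasing limits. For a weight $A$, the norm of $\sum_jA^j$ is $1/\lambda_0^G(A)$ if $\rho^G(A)<1$, and is infinite otherwise. Moreover $\rho^G(A)\ge\rho^{\{\rm id\}}(A)$, as one sees by replacing a test function $f$ on $X$ by $(\sum_{g\in G}|f\circ g|^2)^{1/2}$. We often use the identities
\[
K(x,y)K(y,z)=e^{-2s(x|z)_y}K(x,z),\qquad d(x,y)=(y|z)_x+(x|z)_y.
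\]

\begin{lemma}\label{proj}
Let $\gamma$ be a rough geodesic from $x$ to $z$. If $\lfloor(y|z)_x\rfloor=j$ and $p=\gamma(j)$, then $|d(y,p)-(x|z)_y|\le6D$ and $(y|z)_p\le6D$. Consequently, at most $Ce^{hR}$ such points $y$ satisfy $(x|z)_y\le R$.
\end{lemma}

\begin{proof}
We have $|d(x,p)-j|\le D$ and $(p|z)_x\ge j-D$, so $(y|p)_x\ge j-2D$ by (X1). Hence
\[
d(x,y)-j-D\le d(y,p)\le d(x,y)-j+5D,
\]
which gives the first bound. The second follows from $d(p,z)\le d(x,z)-j+D$ and $d(y,z)=(x|z)_y+d(x,z)-(y|z)_x$. The count follows from (X3).
\end{proof}

For $R\ge1$ and every $j$, the lemma gives
\begin{equation}\label{slice}
\sum_{\lfloor(y|z)_x\rfloor=j,\ (x|z)_y\le R}e^{-2s(x|z)_y}\le C\kappa_R/R.
\end{equation}
Summing over $j\le R$, we obtain
\begin{equation}\label{ball}
\sum_{y\in B(x,R)}e^{-2s(x|z)_y}\le C\kappa_R,\qquad\text{that is,}\qquad K^{[0,R]}K\le C\kappa_RK.
\end{equation}

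\begin{lemma}\label{cone}
Let $X$ be regular. There is $R_0$ such that, for $R_0\le R\le d(x,y)$,
\[
cRe^{hR}\le\Sigma(R):=\sum_{w\in B(x,R)}e^{h(w|y)_x}\le CRe^{hR}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{proj}, for all $x,y,R,M$, at most $Ce^{h(R-M)}$ points $w\in B(x,R)$ satisfy $(w|y)_x\ge M$. This gives the upper bound. By regularity, it also gives a constant $M$ such that at least half of the points $w$ of any ball $B(p,t)$ satisfy $(w|x)_p<M$.

Apply this to $p=\gamma(j)$ and $t=R-j-D$, where $\gamma$ joins $x$ to $y$ and $0\le j\le R-D$ is an integer. We find $ce^{h(R-j)}$ points $w\in B(x,R)$ with $(w|p)_x\ge j-D-M$. By (X1) they satisfy $(w|y)_x\ge j-2D-M$. Multiplying these counts by $e^{hj}$ and summing over $j$ gives the lower bound.
\end{proof}

The next two lemmas are versions of the estimates behind the asymptotic formula of \cite{CDS18}.

\begin{lemma}\label{upper}
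Let $\delta_G\le s$. If $A$ is a weight and $U$ is a $G$-invariant kernel with $0<U\le MK$ for some $M$ and $AU\le\theta U$, then $\rho^G(A)\le\theta$. In particular,
\begin{equation}\label{normball}
\rho^G(K^{[0,R]})\le C\kappa_R\qquad(R\ge1),
\end{equation}
and if $s>h/2$, then $\rho^G(K_{s+\tau})\le C(1+1/\tau)$ for all $\tau>0$.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $A$ has finite range $L$. For $t>0$, the function $\phi(x)=\sum_{y\in Go}U(x,y)e^{-td(x,y)}$ is finite, positive and $G$-invariant, and $A\phi\le\theta e^{tL}\phi$. The Schur test gives $\rho^G(A)\le\theta e^{tL}$, and we let $t\to0$. Now \eqref{normball} follows from \eqref{ball}. The last bound follows from $K_{s+\tau}=\int_0^\infty\tau e^{-\tau R}K^{[0,R]}\,dR$.
\end{proof}

In particular, $\rho^G(K_s)<\infty$ whenever $\delta_G^*<s$.

\begin{lemma}\label{lower}
There are $n_0$ and $c>0$ such that, if $s\le\delta_G^*$ and $n_1,\dots,n_N\ge n_0$, then $\rho^G(E_{n_1}+\dots+E_{n_N})\ge cN$.
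\end{lemma}

\begin{proof}
Put $A=\sum_kE_{n_k}$ and $L=2\max_kn_k$, and let $d(x,o)>L$.

First let $s>h/2$, so that $\delta_G\ge s$. For $n=n_k$, a rough geodesic from $x$ to $o$ contains at least $cn$ points $y$ with $n\le d(x,y)\le2n$. They satisfy $(x|o)_y\le D$ and can be chosen with $d(y,o)\le d(x,o)-1$. Hence
\[
\sum_{d(y,o)\le d(x,o)-1}A(x,y)K(y,o)\ge cNK(x,o).
\]
Suppose that $\rho^G(A)<\theta<cN$. For small $t>0$, the function $u=K_{s-t}(\cdot,o)$ satisfies the same inequality with $\theta$ in place of $cN$. Induction on $\lfloor d(x,o)\rfloor$ gives $u\le\sum_j\theta^{-j}A^jf$, where $f={\bf 1}_{B(o,L)}$. Since $\bar f=\sum_{g\in G}f\circ g$ belongs to $L^2(G\backslash X)$,
\[
\sum_{g\in G}u(go)\le\sum_j\theta^{-j}(A^j\bar f)(o)<\infty.
\]
This contradicts $\delta_G\ge s$.

Now let $s=h/2$. Using Lemma \ref{cone} for the pair $x,o$, we have for $n=n_k$
\begin{align*}
\frac{(K^{[n,2n]}K)(x,o)}{K(x,o)}&=\sum_{n\le d(x,y)\le2n}e^{-hd(x,y)}e^{h(y|o)_x}\\
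&\ge\int_n^{2n}he^{-hR}\Sigma(R)\,dR-e^{-hn}\Sigma(n)\ge cn^2.
\end{align*}
Thus $u_t=K_{s+t}(\cdot,o)\in\ell^2(X)$ satisfies $Au_t\ge cNe^{-tL}u_t$ outside $B(o,L)$. By regularity, $\|u_t\|\to\infty$ as $t\to0$. Therefore $\rho^G(A)\ge\rho^{\{\rm id\}}(A)\ge cN$.
\end{proof}

\begin{proposition}\label{criterion}
Let $A$ and $U$ be weights such that, for some $C,\tau>0$,
\[
U=I+AU,\qquad C^{-1}K\le U\le CK,\qquad A\le Ce^{-(s+\tau)d}.
\]
Then $U=\sum_jA^j$, and $A$ is exact at $s$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $A$ and $U$. For $u\ge0$ with $Au$ finite and for finitely supported $\psi$, we have in $\ell^2(X)$
\begin{multline*}
\langle(I-A)(u\psi),u\psi\rangle=\frac12\sum_{x,y}A(x,y)u(x)u(y)(\psi(x)-\psi(y))^2\\
+\sum_xu(x)\psi(x)^2(u-Au)(x).
\end{multline*}
Taking $u=U(\cdot,z)$ gives $f(z)^2\le U(z,z)\langle(I-A)f,f\rangle$ for all finitely supported $f$.

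The function $w=U(\cdot,o)-\sum_jA^j(\cdot,o)$ is the decreasing limit of $(A^jU)(\cdot,o)$. Hence $Aw=w$ and $0\le w\le CK(\cdot,o)$. By \eqref{ball} and the decay of $A$, we have $\sum_yA(x,y)d(x,y)^2w(y)\le CK(x,o)$. Taking $u=w$ and $\psi=\max\{0,1-d(\cdot,o)/R\}$, we get
\[
w(z)^2\psi(z)^2\le\frac C{R^2}\sum_{x\in B(o,R)}K(x,o)^2\le\frac CR.
\]
Letting $R\to\infty$ shows that $w=0$. Thus $U=\sum_jA^j$.

If $\delta_G^*<s$, then $\rho^G(U)<\infty$, so $\rho^G(A)<1$. If $\delta_G^*\le s$, then $\rho^G(A)\le1$ by Lemma \ref{upper}. If $\delta_G^*\ge s$, then $\rho^G(U)\ge c\kappa_n\rho^G(E_n)\to\infty$ by Lemma \ref{lower}, so $\rho^G(A)\ge1$. It remains to show that $\rho^G(A)\le1$ implies $\delta_G\le s$.

For $0<\theta<1$, put $U_\theta=\sum_j\theta^jA^j$. The function $\phi=U_\theta{\bf 1}_{Go}$ is finite, is a positive constant on $Go$, and satisfies $\theta A\phi\le\phi$. Let
\[
Y=\{y\in Go\mid n\le d(o,y)<n+1\},\qquad v=U_\theta{\bf 1}_Y.
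\]
For $x,y\in Y$ we have $d(x,y)\ge2(o|x)_y-1$. By \eqref{ball}, it follows that $v\le M:=C\kappa_{n+1}$ on $Y$. Hence $v'=\min\{v,M\phi/\phi(o)\}$ equals $v$ on $Y$, and so $v'\ge{\bf 1}_Y+\theta Av'$ everywhere. Iteration gives $v'\ge v$, and in particular $v(o)\le M$. Letting $\theta\to1$, we obtain $\#Y\le C\kappa_{n+1}e^{sn}$. Therefore $\delta_G\le s$.
\end{proof}

\section{$\lambda_0$ in terms of the Poincar\'e series}

In this section $X$ is strongly hyperbolic. We have to show that $K(I+\eps K)^{-1}$ has positive entries. For finite matrices, this is the problem of recognizing inverse $M$-matrices \cite{DMS14}. Here we need a range of $\eps$ that works for all finite subsets of $X$ at once.

We allow complex $s$, in a compact set $\Omega$ of one of two types:
\begin{itemize}
\item[(a)] $\Omega\subset\{{\rm Re}\,s>h/2\}$;
\item[(b)] $\Omega\subset[h/2,\infty)$, and $X$ is regular.
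\end{itemize}
Unless indicated, constants depend only on $X$ and $\Omega$.

Let $F\subset X$ be finite, and let $K_F$ be the restriction of $K$ to $F\times F$. If $I+\eps K_F$ is invertible, define for all $x,z\in X$
\[
Q_F(x,z)=K(x,z)-\eps\sum_{y,y'\in F}K(x,y)(I+\eps K_F)^{-1}(y,y')K(y',z).
\]
This kernel is symmetric and satisfies $Q_F=K-\eps Q_F{\bf 1}_FK$. On $F\times F$ we have $(I+\eps K_F)^{-1}=I-\eps Q_F$. For a base point $o\in X$, put
\[
r(z)=r_F(z)=\frac{Q_F(o,z)}{K(o,z)},\qquad k_z(y)=e^{-2s(o|z)_y}.
\]
Then
\begin{equation}\label{req}
r(z)=1-\eps\sum_{y\in F}r(y)k_z(y).
\end{equation}
The variation of $r$ is controlled by
\[
S(z)=\sum_{y\in F}|r(y)k_z(y)|\,e^{-\alpha(o|y)_z}.
\]

\begin{lemma}\label{diff}
$(1)$ If $d(z,w)\le D+1$, then $|r(z)-r(w)|\le C\eps S(z)$.

$(2)$ If $s$ is real, $r\ge0$ and $(o|w)_z\le7D$, then
\[
\eps\sum_{y\in F,\ (o|y)_z\le6D}r(y)k_w(y)\le r(z)+C\eps S(z).
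\]
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{ratio}
k_w(y)=k_z(y)e^{2s\beta},\qquad\beta=(y|w)_z-(o|w)_z.
\end{equation}
In both cases $(o|w)_z\le7D$, so \eqref{strong} gives $|e^{-\alpha\beta}-1|\le Ce^{-\alpha(o|y)_z}$. By \eqref{req},
\[
r(z)-r(w)=\eps\sum_{y\in F}r(y)(k_w(y)-k_z(y)).
\]
In case (1) we have $|\beta|\le D+1$, so $|e^{2s\beta}-1|\le Ce^{-\alpha(o|y)_z}$, and the claim follows.

In case (2) we have $\beta\ge-Ce^{-\alpha(o|y)_z}$. Hence $k_w(y)-k_z(y)\ge-Ck_z(y)e^{-\alpha(o|y)_z}$ for every $y$. If $(o|y)_z\le6D$, then trivially $k_w(y)-k_z(y)\ge k_w(y)-Ck_z(y)e^{-\alpha(o|y)_z}$. The claim follows since $r(w)\ge0$.
\end{proof}

\begin{lemma}\label{boot}
There are $\eta,\eps_0>0$ such that, for $s\in\Omega$, $0\le\eps\le\eps_0$ and every finite $F$, the matrix $I+\eps K_F$ is invertible and, for every base point,
\begin{equation}\label{star}
r(z)\ne0\quad\text{and}\quad\eps S(z)\le\eta|r(z)|\qquad(z\in X).
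\end{equation}
Moreover, $|\log|r(z)||\le C(1+d(o,z))$, and $0<r\le1$ if $s$ is real.
\end{lemma}

\begin{proof}
We first draw consequences of \eqref{star}. We then show that it implies the same inequality with $\eta/2$, and conclude by continuity in $\eps$.

\emph{Step 1.} Assume \eqref{star}. For small $\eta$, Lemma \ref{diff} (1) gives $|r(w)/r(z)-1|\le C\eta\le1/2$ whenever $d(z,w)\le D+1$. Following a rough geodesic, we obtain
\begin{equation}\label{harnack}
|r(y)|\le e^{C_1\eta(1+d(y,z))}|r(z)|\qquad(y,z\in X),
\end{equation}
where $C_1$ is independent of $\eta$. We fix $\eta\le1/2$ so small that $C_1\eta\le\alpha/2$ and, in case (a), $C_1\eta\le\min_\Omega({\rm Re}\,s-h/2)$.

By \eqref{req}, we have $|r(o)-1|\le\eps S(o)\le|r(o)|/2$. This gives the bound on $\log|r|$. For real $s$ it also gives $r(o)>0$. Then $r>0$ everywhere, and $r\le1$ by \eqref{req}.

\emph{Step 2.} Still assuming \eqref{star}, we show that $\eps S(z)\le\frac\eta2|r(z)|$ if $\eps_0$ is small. Fix $z$ and write $a=(o|z)_y$ and $b=(o|y)_z$, so that $d(y,z)=a+b$. We apply Lemma \ref{proj} to a rough geodesic $\gamma$ from $z$ to $o$.

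In case (a), this lemma and \eqref{harnack} give
\[
S(z)\le C|r(z)|\sum_ye^{-(2{\rm Re}\,s-C_1\eta)a-\alpha b/2}\le C|r(z)|,
\]
which suffices.

In case (b), let $T$ be large. In the same way, the terms of $S(z)$ with $a\le T$ contribute at most $CTe^{C_1\eta T}r(z)$. For the other terms, fix $i$ and put
\[
p=\gamma(i),\qquad R=T-6D,\qquad Y=\{y\in F\mid\lfloor b\rfloor=i,\ a>T\}.
\]
Each $y\in Y$ satisfies $R\le d(y,p)\le a+6D$ and $(o|y)_p\le6D$. Let $W$ be the set of $w\in B(p,R)$ with $(o|w)_p\le7D$. By (X1), the other points $w$ of $B(p,R)$ satisfy $(w|y)_p\le7D$. By \eqref{ratio} and Lemma \ref{cone}, we have for large $T$
\[
\sum_{w\in W}k_w(y)\ge ce^{-2sa}\sum_{w\in W}e^{h(w|y)_p}\ge cTe^{hR}k_z(y).
\]
We apply Lemma \ref{diff} (2) at $p$ and sum over $w\in W$. Since $\#W\le De^{hR}$, we obtain from \eqref{star} and \eqref{harnack} that
\[
\eps T\sum_{y\in Y}r(y)k_z(y)\le Cr(p)\le Ce^{\alpha i/2}r(z).
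\]
Multiplying by $e^{-\alpha i}$ and summing over $i$ gives
\begin{equation}\label{tail}
\eps\sum_{y\in F,\ a>T}r(y)k_z(y)e^{-\alpha b}\le\frac CT\,r(z).
\end{equation}
Hence $\eps S(z)\le C(\eps Te^{C_1\eta T}+1/T)r(z)$. We choose first $T$ large and then $\eps_0$ small.

\emph{Step 3.} Fix $s$, $F$ and a finite set $O\supset F$. Let $J$ be the set of $\eps\in[0,\eps_0]$ such that $I+\eps K_F$ is invertible and \eqref{star} holds for all $o\in O$. Clearly $0\in J$. By Step 1, the matrices $(I+\eps K_F)^{-1}=I-\eps Q_F$ are bounded on $J$, and each $|r(z)|$ is bounded away from zero on $J$. Hence $J$ is closed.

Let $\eps\in J$ and $o\in O$. Since $F$ is finite, $S(z)=O(e^{-\alpha d(o,z)})$, whereas $|r(z)|\ge ce^{-\alpha d(o,z)/2}$. By Lemma \ref{diff} (1), the increments of $\log|r|$ along rough geodesics from $o$ are uniformly summable. Thus $\inf_z|r(z)|>0$. Since $|k_z(y)|\le1$, both $r(z)$ and $S(z)$ are continuous in $\eps$ uniformly in $z$. Step 2 now shows that $J$ is open in $[0,\eps_0]$. Therefore $J=[0,\eps_0]$.
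\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
The set $\Omega$ is of type (a) or (b). For $F\subset F'$, the resolvent identity gives
\[
Q_F-Q_{F'}=\eps Q_F{\bf 1}_{F'\setminus F}Q_{F'}\ge0.
\]
Hence $A=A_{s,\eps}:=\eps\inf_FQ_F$ is a weight, and it is positive by Lemma \ref{boot}. We may pass to the limit $F\uparrow X$ in \eqref{req}. In case (a) this follows from $\sum_yk_z(y)<\infty$. In case (b) it follows from \eqref{tail}, because $b\le d(o,z)$ and the set $\{y\mid a\le T\}$ is finite. We obtain $A+\eps AK=\eps K$. In other words, $U=I+\eps K$ satisfies $U=I+AU$.

To prove the decay, let $d(o,w)\ge D+1$. On a rough geodesic from $o$ to $w$, choose distinct points $o=y_0,y_1,\dots,y_m=w$, in this order, with $m\ge c\,d(o,w)$. Let $F$ contain them. For $i\le j$ we have $(o|w)_{y_i}\le2D$, $(o|y_j)_{y_i}\le2D$ and $k_w(y_j)\ge c$. By Lemma \ref{diff} (2) and \eqref{star}, the sums $\sigma_i=\sum_{j\ge i}r_F(y_j)$ satisfy
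\[
\eps\sigma_i\le Cr_F(y_i)=C(\sigma_i-\sigma_{i+1}).
\]
Hence $\eps r_F(w)=\eps\sigma_m\le C(1-\eps/C)^m$. Together with $r_F\le1$, this gives $A\le Ce^{-(s+c\eps)d}$. Proposition \ref{criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{series}]
Fix $\eps$ small enough for Lemma \ref{boot} on the disc $\Omega=\{|s-\delta|\le\delta/4\}$ and for Theorem \ref{green} on its real diameter. Take $o={\rm id}$ and write $|g|=d(o,g)$. The functions $s\mapsto r_F(g)$ are holomorphic, satisfy $|\log|r_F(g)||\le C(1+|g|)$, and converge for real $s$ as $F\uparrow\Gamma$. By Vitali's theorem, they converge on the open disc to holomorphic functions $r_s(g)$ with the same bound.

The harmonic function $s\mapsto\log|r_s(g)|$ therefore has gradient at most $C(1+|g|)$ near $\delta$. Combining this with the decay at $s=\delta$, we get
\[
|\eps r_s(g)e^{-s|g|}|\le Ce^{-(\delta+c\eps/2)|g|}
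\]
for all $s$ in a small complex neighborhood of $\delta$. Thus $m(s)=\sum_g\eps r_s(g)e^{-s|g|}$ is holomorphic there.

For real $s$, the number $m(s)$ is the row sum of $A_{s,\eps}$, so $m(s)=\rho^\Gamma(A_{s,\eps})$. Exactness gives $m(\delta)=1$. For $s>\delta$, summing the Green function over $\Gamma$ gives $1+\eps P(s)=(1-m(s))^{-1}$. Hence $1/P=\eps(1-m)/m$ continues holomorphically across $\delta$. Put $p_s=A_{s,\eps}/m(s)$. If $\delta_G=s$, then $\rho^G(A_{s,\eps})=1$, and
\[
\lambda_0^G(p_s)=1-\frac1{m(s)}=-\frac1{\eps P(s)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The probability measure $p=p_\delta=A_{\delta,\eps}$ has Green function $U=I+\eps K_\delta$. Its Green metric is $-\log(U(x,y)/U(y,y))$, which gives (1).

For (2), we first show that $\lambda_0^G(p)$ is comparable to $\tau=\delta-\delta_G$. Both vanish if $\tau=0$. Otherwise, $1/\lambda_0^G(p)=\rho^G(U)$ is comparable to $\rho^G(K_\delta)$. If $\tau>\delta/4$, then $1\le\rho^G(K_\delta)\le C$ by Lemma \ref{upper} with $s=3\delta/4$. If $\tau\le\delta/4$, we use Lemmas \ref{upper} and \ref{lower} with $s=\delta_G$. The first gives $\rho^G(K_\delta)\le C/\tau$. The second, applied to $K_\delta\ge ne^{-2n\tau}E_n$ with $n=\lceil n_0+1/\tau\rceil$, gives $\rho^G(K_\delta)\ge c/\tau$.

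Finally, let $\pi$ be the representation of $\Gamma$ on $L^2(G\backslash\Gamma)$. Then
\[
\langle(I-p)f,f\rangle=\frac12\sum_gp(g)\|f-\pi(g)f\|^2,
\]
and likewise for $\nu$. We have $\|f-\pi(g)f\|\le C(1+|g|)\max_{a\in{\rm supp}\,\nu}\|f-\pi(a)f\|$. Since $p$ is positive and has a finite second moment, the two quadratic forms are comparable, uniformly in $G$.
\end{proof}

\section{The cogrowth formula for general hyperbolic metrics}

We now assume only (X1)--(X3) and fix an admissible $s$. As in \cite{CM07}, we add weight at larger and larger scales. At each scale we add a multiple of $E_n$, damped on those pairs $x,y$ between which the current Green function is already large. The following lemma shows that this can be done with a constant independent of the earlier steps.

\begin{lemma}\label{damp}
Let $H$ be a weight of finite range with $HK\le MK$, where $M\ge1$. For $n\ge1$, put $K'=K^{[0,5n]}$ and define
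\[
\chi(x,y)=1+\frac{(K'HK')(x,y)}{\kappa_nK(x,y)},\qquad W(x,y)=\frac{E_n(x,y)}{\chi(x,y)^2}.
\]
Then $W$ is a weight, $\chi\le CM$, and $WHK\le4e^{4sD}K$ for all sufficiently large $n$.
\end{lemma}

\begin{proof}
The function $\chi$ is symmetric and invariant, and $\chi\le CM$ by \eqref{ball}. Fix $x,z$, and let the integer $L$ bound the range of $H$. We call $\lfloor(y|z)_x\rfloor$ the \emph{index} of $y$. Let $m_j$ be the sum of
\[
\frac{K(x,y)(HK)(y,z)}{K(x,z)}
\]
over all $y\in B(x,2n)$ of index $j$. By \eqref{slice}, we have $m_j\le CM\kappa_n/n$. We take $n\ge L$ so large that any $L+1$ of the $m_j$ have sum at most $\kappa_n/2$.

Let $y,y'\in B(x,2n)$, where $y$ has index $j$ and $y'$ has index at most $j-L-1$. If $H(y',v)>0$, then $(v|z)_x\le(y|z)_x$, so $(v|y)_x\ge(v|z)_x-D$ by (X1). This is equivalent to
\[
\frac{K(v,y)}{K(x,y)}\ge e^{-2sD}\frac{K(v,z)}{K(x,z)}.
\]
Also $d(v,y)\le5n$. Multiplying by $K(x,y')H(y',v)$ and summing over $y'$ and $v$, we obtain
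\[
\kappa_n\chi(x,y)\ge\kappa_n+e^{-2sD}\sum_{i\le j-L-1}m_i\ge\tfrac12e^{-2sD}(\kappa_n+m_0+\dots+m_j).
\]
Therefore
\[
\frac{(WHK)(x,z)}{K(x,z)}\le4e^{4sD}\kappa_n\sum_j\frac{m_j}{(\kappa_n+m_0+\dots+m_j)^2}\le4e^{4sD},
\]
because the last sum is at most $\int_{\kappa_n}^\infty t^{-2}\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c_*=e^{-4sD}/16$. We construct finite range weights $0=V_0\le V_1\le\cdots$ such that
\begin{equation}\label{induction}
U_k:=\sum_{j\ge0}V_k^jK\le2^kK.
\end{equation}
Suppose that $V_k$ is given. Then
\begin{equation}\label{gap}
V_kU_k=U_k-K\le(1-2^{-k})U_k,
\end{equation}
so $V_k^jK\le2^k(1-2^{-k})^jK$. We can therefore choose a partial sum $H_k=I+V_k+\dots+V_k^J$ with $U_k\le H_kK+K\le2H_kK$.

Apply Lemma \ref{damp} to $H_k$, with $M=2^k$ and a sufficiently large $n=n_{k+1}\ge\max\{n_0,4^{k+1}\}$. Denote the resulting functions by $\chi_{k+1}$ and $W_{k+1}$, and put $V_{k+1}=V_k+c_*W_{k+1}$. Since $c_*W_{k+1}U_k\le K/2$, we have $V_{k+1}U_k\le U_k-K/2$. Iterating this gives $U_{k+1}\le2U_k$, which is \eqref{induction} for $k+1$.

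Define
\[
A_s=A=\lim_{k\to\infty}V_k=c_*\sum_{k\ge1}W_k.
\]
Each entry is a finite sum, so $A$ is a weight. If $\delta_G\le s$, then \eqref{gap} and Lemma \ref{upper} give $\rho^G(V_k)\le1-2^{-k}$, and hence $\rho^G(A)\le1$. We consider the three cases in turn.

\emph{The case $\delta_G^*<s$.} Here $\rho^G(K)<\infty$ and $W_l\le4^{-l}K$. Hence, for large $k$,
\[
\rho^G(A)\le1-2^{-k}+4^{-k}\rho^G(K)<1.
\]

\emph{The case $\delta_G^*>s$.} Let $E_n'$ denote the kernel $E_n$ for the exponent $\delta_G>h/2$. Since $\chi_k\le C2^k\le Cn_k$, we have
\[
A\ge cn_k^{-2}E_{n_k}\ge cn_k^{-3}e^{(\delta_G-s)n_k}E'_{n_k}.
\]
By Lemma \ref{lower}, it follows that $\rho^G(A)=\infty$.

\emph{The case $\delta_G^*=s$.} Suppose that $\rho^G(A)<1$. Then $\rho^G(H_k)\le\Lambda:=1/\lambda_0^G(A)$ for all $k$. Let $Z_k$ be the entrywise product of $\chi_k$ and $E_{n_k}$. With $n=n_k$ and $K'=K^{[0,5n]}$, we have
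\[
Z_k\le E_n+\kappa_n^{-2}K'H_{k-1}K',
\]
so $\rho^G(Z_k)\le C\Lambda$ by \eqref{normball}. For every $t>0$ we have $1\le t^2\chi_k^{-2}+\chi_k/t$. Hence
\[
\sum_{k=1}^NE_{n_k}\le\frac{t^2}{c_*}A+\frac1t\sum_{k=1}^NZ_k.
\]
Lemma \ref{lower} now gives $cN\le t^2/c_*+C\Lambda N/t$. Taking $t=2C\Lambda/c$ and letting $N\to\infty$ yields a contradiction. Thus $\rho^G(A)=1$, and $A$ is exact at $s$.

It remains to treat trees, where the inverse of $K$ is explicit, as in the weighted Ihara--Bass formula. For adjacent vertices $x\sim y$, put
\[
b(x,y)=\frac1{2\sinh(s\,d(x,y))},\qquad q(x)=1+\sum_{y\sim x}K(x,y)b(x,y),
\]
and let $b=0$ on all other pairs. If $z\ne x$, then $K(y,z)/K(x,z)$ equals $K(x,y)^{-1}$ for the neighbor $y$ of $x$ in the direction of $z$. For all other neighbors it equals $K(x,y)$. Since $b(x,y)(K(x,y)^{-1}-K(x,y))=1$ for $x\sim y$, it follows that
\[
q(x)K(x,z)-\sum_{y\sim x}b(x,y)K(y,z)=I(x,z).
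\]
Thus the weights
\[
A_s(x,y)=\frac{b(x,y)}{\sqrt{q(x)q(y)}},\qquad U(x,y)=\sqrt{q(x)q(y)}\,K(x,y)
\]
satisfy the hypotheses of Proposition \ref{criterion}, and $A_s$ is exact at $s$.
\end{proof}

\begin{remark}
For $X=F_n$, the function $q$ is constant and $A_s=(\beta/q)p_s$, where $\beta=\sum_i1/\sinh(s\ell_i)$. We have $\beta-q=2\sum_i(e^{s\ell_i}+1)^{-1}-1$, so that $1-q/\beta=\lambda(s)$. Exactness therefore says that $\lambda_0^G(p_s)-\lambda(s)$ has the sign of $s-\delta_G^*$. This contains Theorem \ref{JM} and, for equal edge lengths, Grigorchuk's formula.
\end{remark}

\end{document}
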